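\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fosp}{\mathfrak{osp}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}

\title{A state-sum construction of the universal $\fso$ weight system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kazarian and Yang on the universal
$\fso$ weight system. The consistency of its defining recursion is proved by
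writing down a solution, a finite sum over set partitions. The $4$-term
relation follows from a cancellation along edges. Neither step uses Lie
algebras or interpolation in the dimension.

The weight systems of $\fso(N)$, $\fsp(2M)$ and $\fosp(N|2M)$ are then
identified as specializations by one argument, which requires no tracking of
signs through the recursion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chord diagrams and weight systems}
Our terminology is that of~\cite{CDM}. A \emph{chord diagram} consists of
finitely many chords with distinct ends on an oriented circle; only the cyclic
order of the ends matters. Let $v$ be an end of one chord and $u$ an end of
another. Denote by $\Delta_u$ the diagram with $v$ moved just before~$u$ minus
the diagram with $v$ moved just after~$u$. A \emph{weight system} is a function
$w$ on chord diagrams, extended linearly, that obeys the \emph{$4$-term
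relation}
\begin{equation}\label{eq:4T}
w(\Delta_u)+w(\Delta_{u'})=0
\end{equation}
whenever $u,u'$ are the two ends of a chord not containing~$v$. Weight systems
describe the leading terms of Vassiliev knot invariants. Every metrized Lie
algebra or superalgebra $\fg$ gives one, with values in the center of~$U\fg$;
see~\cite{BN,Ko,Va}.

\subsection{Universal weight systems for the classical series}
After the circle is cut, a chord diagram becomes a fixed-point-free involution
of a linearly ordered set. Yang~\cite{Y1} extended the $\fgl(N)$ weight system
from these involutions to all permutations and found a recursion in which $N$
is only a parameter. The same recursion governs $\fgl(N|M)$, see~\cite{Y2}.
Kazarian and Yang~\cite{KY} obtained the orthogonal counterpart. Their main
theorem says that a certain recursion defines a unique invariant $w_\fso$ of
permutations with values in $\C[C_0,C_2,C_4,\dots]$, that this invariant is a
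weight system, and that it specializes to the weight systems of $\fso(N)$,
$\fsp(2M)$ and $\fosp(N|2M)$.

It is easy to see that the recursion has at most one solution. The difficulty
is to show that it has one. In~\cite{KY} the recursion is realized in
$U\fso(N)$, the algebraic independence of the even Casimir elements for large
$N$ is invoked, and the answer is interpolated in~$N$. The $4$-term relation is
inherited from $\fso(N)$. For $\fsp(2M)$ and $\fosp(N|2M)$, the signs in the
commutation relations have to be followed around the cycles of the permutation.

Related statements are known in the theory of tensor categories.
Etingof~\cite{Et} describes the centers of enveloping algebras in Deligne
categories by means of the Poincar\'e--Birkhoff--Witt filtration. The basis
theorem of Rui and Song~\cite{RS}, proved by means of representations, shows
that the closed diagrams of the affine Brauer category form a polynomial
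algebra in the even bubbles. See~\cite{BS} for a Gr\"obner approach to such
categories, and~\cite{LZ} for the connection with $\fosp(N|2M)$. None of these
results is used below.

\subsection{Results of the paper}
We prove the theorem of Kazarian and Yang in full, together with cyclic
invariance \cite[Theorems 2.3, 2.5, 3.1]{KY}. The main point is
Lemma~\ref{lem:indep}. If we sum over all ways of merging the vertices of a
permutation graph into groups, then exchanging two neighbouring vertices
affects only the terms in which they are merged together. This observation is
the recursion.

In Sec.~2 we construct $w_\fso$ in this way and deduce the $4$-term relation.
In Sec.~3 we treat the three families of Lie (super)algebras simultaneously.
Sec.~4 contains a worked example.

Several ingredients are borrowed. Lemma~\ref{lem:span} is the reduction
of~\cite{KY}. The state sum is a diagrammatic form of Wick's normal ordering of
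the operators $\sum_t x_{it}\,\partial/\partial x_{jt}$; in $U\fgl(N)$ this
ordering inverts Olshanski's special symmetrization~\cite{Ol}. The identities
of Lemma~\ref{lem:move} are the generalized Vassiliev relations of Kazarian,
Krasilnikov, Lando and Shapiro~\cite{KKLS}, who showed that they hold for
$w_\fso$ and imply cyclic invariance. Placing the inverse of a bilinear form on
every edge, as in Sec.~3, is the standard use of Brauer diagrams;
compare~\cite{Et,LZ}. Our contribution is to use the state sum directly on
graphs as a proof of existence.

\section{Construction of $w_\fso$ by a state sum}

\subsection{Defining relations}
A \emph{graph} with $m$ vertices is a word
$$
G=(a_1b_1)(a_2b_2)\cdots(a_mb_m)
$$
in which every letter occurs exactly twice, taken up to renaming the letters.
The brackets are the \emph{vertices}. Each vertex has two \emph{slots}, the
first called its \emph{head} and the second its \emph{tail}. A letter is an
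\emph{edge} joining the two slots it occupies. These are the extended
permutation graphs of~\cite{KY}. Every graph is a disjoint union of cycles. To
\emph{flip} a vertex is to replace $(ab)$ by $(ba)$.

We identify a permutation $s\in S(m)$ with the graph
$(i_1i_{s(1)})\cdots(i_mi_{s(m)})$. Thus permutations are the graphs in which
every edge joins a head to a tail. The standard cycle is
$$
\gamma_m=(a_1a_2)(a_2a_3)\cdots(a_ma_1).
$$
For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_k)$, we write
$\gamma_\lambda=\gamma_{\lambda_1}\cdots\gamma_{\lambda_k}$ for the
concatenation. We call $\lambda$ \emph{even} if all its parts are even; the
empty partition is included.

A word may also contain symbols $\delta_{ab}=\delta_{ba}$, every letter still
occurring twice in total. Such a symbol splices the edges $a$ and $b$ into one
edge. A closed chain of these symbols, such as $\delta_{aa}$, is replaced by a
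factor~$C_0$. So every such word is a graph multiplied by a power of~$C_0$. Put
$K=\C[C_0]$. All functions on graphs are extended $K$-linearly.

\begin{definition}[\cite{KY}]\label{def:so}
The invariant $w_\fso$ is a function on graphs with values in
$K[C_2,C_4,\dots]$ subject to the following axioms.
\begin{itemize}
\item It is multiplicative under concatenation and equals $1$ on the empty
graph.
\item It takes $\gamma_m$ to $C_m$ for $m=2,4,6,\dots$.
\item It respects the relations
\begin{gather}
(ab)=-(ba),\label{eq:A}\\
(ab)(cd)-(cd)(ab)=\delta_{bc}(ad)-\delta_{ac}(bd)
+\delta_{bd}(ca)-\delta_{ad}(cb).\label{eq:R}
\end{gather}
\end{itemize}
Such relations are always meant inside an arbitrary graph: the same subwords
stand to the left and to the right of every term, and some of the letters
$a,b,c,d$ may coincide.
\end{definition}

\begin{remark}
In~\cite{KY} the axioms are given in pictures and for permutations. The two
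versions agree. Indeed, any graph can be flipped into a permutation, and two
sets of flips that achieve this differ by a union of cycles. So a function
respecting~\eqref{eq:A} is the same as a function on permutations that is
multiplied by $(-1)^\ell$ when a cycle of length $\ell$ is reversed.
Modulo~\eqref{eq:A}, any flip changes the sign of both sides of~\eqref{eq:R},
so it suffices to impose~\eqref{eq:R} on permutations. The four smaller graphs
in the Recurrence Rule of~\cite{KY} are
$\delta_{bc}(ad)-\delta_{ad}(cb)+\delta_{ac}(db)-\delta_{bd}(ac)$, which is the
right side of~\eqref{eq:R} after two flips. For $d=a$ we get the exceptional
rule $(ab)(ca)-(ca)(ab)=(2-C_0)(cb)$, since $(aa)=0$ by~\eqref{eq:A}.
\end{remark}

\begin{theorem}\label{th:so}
1. Exactly one function satisfies the axioms of Definition~\ref{def:so}.

2. This function is invariant under cyclic shifts of the vertices, and its
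restriction to chord diagrams satisfies the $4$-term relation.
\end{theorem}

Let $\cA$ be the free $K$-module on the set of graphs modulo \eqref{eq:A}
and~\eqref{eq:R}. Concatenation preserves the relations, so $\cA$ is a
$K$-algebra. A function satisfying the axioms is the same as a $K$-algebra
homomorphism $\cA\to K[C_2,C_4,\dots]$ with $\gamma_m\mapsto C_m$ for even~$m$.
Therefore Part~1 follows once we know that
\begin{equation}\label{eq:poly}
\cA \text{ is the polynomial algebra } K[\gamma_2,\gamma_4,\dots].
\end{equation}
We show that the $\gamma_\lambda$ with $\lambda$ even span $\cA$, that they are
linearly independent, and that the $\gamma_m$ commute. The last step also gives
Part~2.

\subsection{Reduction to even cycles}

\begin{lemma}\label{lem:span}
The graphs $\gamma_\lambda$ with $\lambda$ even span $\cA$ over $K$.
\end{lemma}

\begin{proof}
We use induction on the number $m$ of vertices and compute modulo graphs with
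fewer than $m$ vertices. Then~\eqref{eq:R} allows us to reorder the vertices
freely. Together with~\eqref{eq:A}, this turns any graph into
$\pm\gamma_\lambda$ for some partition~$\lambda$. Flipping all vertices of
$\gamma_\ell$ and reversing their order gives $\gamma_\ell$ again. If $\lambda$
has an odd part, it follows that $\gamma_\lambda\equiv-\gamma_\lambda$, so
$\gamma_\lambda\equiv0$.
\end{proof}

\subsection{The state sum}
Take new commuting variables $p_1,p_2,\dots$, with $\deg p_\ell=\ell$ and
$\deg C_0=0$. If $G$ is a permutation of cycle type $\lambda$, put
$p(G)=p_\lambda=\prod_i p_{\lambda_i}$. For all other graphs put $p(G)=0$. Note
that $p(G)$ does not depend on the order of the vertices.

To \emph{merge} a set of vertices, list them from left to right and multiply
them as if they were matrix units:
$$
(a_1b_1),\ (a_2b_2),\ \dots,\ (a_kb_k)\quad\longmapsto\quad
\delta_{b_1a_2}\delta_{b_2a_3}\cdots\delta_{b_{k-1}a_k}\,(a_1b_k).
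$$
For a set partition $\pi$ of the vertices of $G$, let $G/\pi$ be the result of
merging each block, the new vertices being written in any order. Finally, let
$\widehat G$ be the signed sum of graphs obtained from $G$ by replacing every
vertex $(ab)$ with
$$
[ab]=(ab)-(ba).
$$
Define
$$
\Sigma(G)=\sum_\pi p(G/\pi),\qquad
\Phi(G)=\Sigma(\widehat G)\in K[p_1,p_2,\dots].
$$

\begin{lemma}\label{lem:indep}
The function $\Phi$ respects \eqref{eq:A} and~\eqref{eq:R}, and the polynomials
$\Phi(\gamma_\lambda)$ with $\lambda$ even are linearly independent over~$K$.
Hence these $\gamma_\lambda$ are linearly independent in~$\cA$.
\end{lemma}

\begin{proof}
First, $\Sigma$ respects the relation
\begin{equation}\label{eq:gl}
(ab)(cd)-(cd)(ab)=\delta_{bc}(ad)-\delta_{ad}(cb).
\end{equation}
Indeed, a partition that separates the two vertices contributes equally to both
terms on the left, since exchanging these neighbours does not change the order
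within any block. If a partition puts them in one block, they are consecutive
in that block, and we may merge them first. This turns $(ab)(cd)$ into
$\delta_{bc}(ad)$, and it identifies such partitions with all partitions of the
vertices of the smaller graph. In the same way it turns $(cd)(ab)$ into
$\delta_{ad}(cb)$. This proves~\eqref{eq:gl}.

Now add to~\eqref{eq:gl} the first of the following three instances of it, and
subtract the other two:
\begin{align*}
(ba)(dc)-(dc)(ba)&=\delta_{ad}(bc)-\delta_{bc}(da),\\
(ba)(cd)-(cd)(ba)&=\delta_{ac}(bd)-\delta_{bd}(ca),\\
(ab)(dc)-(dc)(ab)&=\delta_{bd}(ac)-\delta_{ac}(db).
\end{align*}
The result is
\begin{equation}\label{eq:anti}
[ab][cd]-[cd][ab]=\delta_{bc}[ad]-\delta_{ac}[bd]
+\delta_{bd}[ca]-\delta_{ad}[cb].
\end{equation}
So $\Phi$ respects~\eqref{eq:R}. It respects~\eqref{eq:A} because
$[ab]=-[ba]$.

The term $p(G/\pi)$ is homogeneous of degree equal to the number of blocks
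of~$\pi$. Hence $\Phi(\gamma_\lambda)$ equals $p(\widehat{\gamma_\lambda})$ plus
terms of degree less than~$|\lambda|$. Flipping a set of vertices of a
permutation gives a permutation exactly when this set is a union of cycles. If
$\lambda$ is even and has $k$ parts, there are $2^k$ such sets, all of even
size. Thus
$$
\Phi(\gamma_\lambda)=2^kp_\lambda+\text{terms of lower degree}.
$$
The leading monomials $p_\lambda$ are distinct, which proves the independence.
\end{proof}

\subsection{Cyclic invariance and the $4$-term relation}
Fix a vertex $v$ of a graph $G$. For any other vertex $u$, let $\Delta_u$ be
the graph with $v$ moved just before $u$ minus the graph with $v$ moved just
after~$u$.

\begin{lemma}\label{lem:move}
For every cycle $Z$ of $G$, we have $\sum_{u\in Z,\ u\ne v}\Delta_u=0$
in~$\cA$.
\end{lemma}

\begin{proof}
Let $v=(ab)$. Relation~\eqref{eq:R} expresses $\Delta_u$ as a sum over the two
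slots of~$u$: delete $v$, and replace the letter $x$ in the slot by
$\delta_{bx}\,a-\delta_{ax}\,b$. We must therefore sum this operation over all
slots of $Z$ outside~$v$.

These slots fall into pairs. Each edge $c$ of $Z$ that does not meet $v$ gives
a pair with letters $c,c$. If $v\in Z$ and $a\ne b$, there is one more pair,
with letters $a,b$. Fix a pair, and let $H(x,y)$ be the word $G$ with $v$
deleted and with the letters $x,y$ in these two slots. A pair with letters
$x,y$ contributes
$$
\delta_{bx}H(a,y)-\delta_{ax}H(b,y)+\delta_{by}H(x,a)-\delta_{ay}H(x,b).
$$
For $x=y=c$ this is $H(a,b)-H(b,a)+H(b,a)-H(a,b)=0$. For $x=a$, $y=b$ it is
$(1-C_0+C_0-1)H(a,a)=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:so}]
Suppose that $v\notin Z$ and the vertices of $Z$ are consecutive. Then the sum
in Lemma~\ref{lem:move} telescopes, and shows that $v$ can be carried
across~$Z$. Carrying the vertices of $\gamma_k$ across $\gamma_\ell$ one at a
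time gives $\gamma_k\gamma_\ell=\gamma_\ell\gamma_k$. With
Lemmas~\ref{lem:span} and~\ref{lem:indep}, this proves~\eqref{eq:poly} and
Part~1.

Adding the identities of Lemma~\ref{lem:move} over all cycles shows that the
first vertex of a graph can be carried to the last place. This is cyclic
invariance. In particular, $w_\fso$ is well defined on chord diagrams. Taking
for $Z$ a chord not containing $v$ gives~\eqref{eq:4T}.
\end{proof}

\section{Specialization to $\fso(N)$, $\fsp(2M)$ and $\fosp(N|2M)$}

Let $\fg=\fosp(N|2M)$. This includes $\fso(N)$ for $M=0$ and $\fsp(2M)$ for
$N=0$. The extension $w_\fg$ of its weight system to permutations is recalled
in~\eqref{eq:wg} below.

\begin{theorem}\label{th:osp}
The function $w_\fg$ takes values in the center of $U\fg$, is multiplicative,
and respects \eqref{eq:A} and~\eqref{eq:R} with $C_0=N-2M$. It is obtained from
$w_\fso$ by substituting $N-2M$ for $C_0$ and the Casimir elements of $\fg$ for
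$C_2,C_4,\dots$.
\end{theorem}

We first prove these properties for a function $W$ defined without
coordinates, and then check that $W=w_\fg$.

\subsection{The invariant $w_\fg$}
For $1\le i\le N+2M$ put $\bar i=N+2M+1-i$. Let $\eta_i=0$ if $M<i\le M+N$, and
$\eta_i=1$ otherwise. Let $\epsilon_i=1$ if $i\le M+N$, and $\epsilon_i=-1$
otherwise. Let $V$ be the superspace with basis vectors $e_i$ of
parity~$\eta_i$, and let $E_{ij}$ be the matrix units. Set
$e^i=\epsilon_ie_{\bar i}$ and define a form on $V$ by
$\langle e^i,e_j\rangle=\delta_{ij}$. It is even, and it is supersymmetric
because $\epsilon_{\bar i}=(-1)^{\eta_i}\epsilon_i$. The Lie superalgebra $\fg$
preserving it is spanned by
$$
X_{ij}=E_{ij}-(-1)^{\eta_i\eta_j}\epsilon_{\bar i}\epsilon_jE_{\bar j\bar i}.
$$
For $s\in S(m)$, the invariant of~\cite{KY} is
\begin{equation}\label{eq:wg}
w_\fg(s)=\sum_{i_1,\dots,i_m}(-1)^{f_s}X_{i_1i_{s(1)}}\cdots X_{i_mi_{s(m)}}
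\in U\fg,
\end{equation}
where $f_s$ is the sign function of~\cite{Y2}:
$$
f_s=\sum_{k:\ s^{-1}(k)<k}\eta_{i_k}
+\sum_{k<l\text{ crossing}}\eta_{i_k}\eta_{i_l}.
$$
Here $k$ and $l$ are \emph{crossing} if the letters $i_k$ and $i_l$ alternate
in the word $(i_1i_{s(1)})\cdots(i_mi_{s(m)})$. For $s=\gamma_m$ we have
$f_s=\eta_{i_2}+\dots+\eta_{i_m}$, so $w_\fg(\gamma_m)$ is the $m$th
\emph{Casimir element}. (The description of $f_s$ in the arXiv text
of~\cite{KY} has misprints. We use the form given in~\cite{Y2}, which agrees
with the Casimir elements of~\cite{KY}.)

\subsection{The recursion for tensors}
Permutations of tensor factors act by the Koszul sign rule throughout. The
tensor $\omega=\sum_ie_i\otimes e^i$ is even and $\fg$-invariant, and it is
fixed by the transposition of its factors. Contracting with the form gives
\begin{equation}\label{eq:omega}
\sum_i\langle e_i,e^i\rangle=N-2M,\qquad
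\sum_{i,j}e_i\otimes\langle e^i,e_j\rangle\,e^j=\omega.
\end{equation}
For a graph $G$ with $m$ vertices, define $T_G\in V^{\otimes2m}$ by permuting
the factors of $\omega^{\otimes m}$ so that one copy of $\omega$ occupies the
two slots of each edge. Since $\omega$ is even and symmetric, $T_G$ does not
depend on the choices. Consequently, permuting the slots of $G$ permutes the
factors of~$T_G$. By~\eqref{eq:omega}, contracting two factors of $T_G$ splices
the corresponding edges if they are different, and gives the factor $N-2M$ if
they coincide. Thus contraction acts exactly as the symbol $\delta$ does, with
$C_0=N-2M$.

Define even $\fg$-equivariant maps $E\colon V\otimes V\to\End V$ and
$X\colon V\otimes V\to\fg$ by
$$
E(x\otimes y)z=x\langle y,z\rangle,\qquad
X(x\otimes y)=E(x\otimes y)-(-1)^{|x||y|}E(y\otimes x).
$$
Then $E(e_i\otimes e^j)=E_{ij}$. Since
$e^j\otimes e_i=\epsilon_j\epsilon_{\bar i}\,e_{\bar j}\otimes e^{\bar i}$, we
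also have $X(e_i\otimes e^j)=X_{ij}$. Let $W(G)$ be the image of $T_G$ under
$$
V^{\otimes2m}\xrightarrow{\ X^{\otimes m}\ }\fg^{\otimes m}
\xrightarrow{\ \text{product}\ }U\fg.
$$
This element is even and $\fg$-invariant, hence central. The function $W$ is
multiplicative because $T_{GH}=T_G\otimes T_H$. It respects~\eqref{eq:A}
because $X$ changes sign under the transposition.

To obtain~\eqref{eq:R}, name the four factors of $V^{\otimes4}$ by $a,b,c,d$.
Read a monomial such as $(ab)(cd)$ or $\delta_{bc}(ad)$ as the following map
$V^{\otimes4}\to\End V$: permute the factors into the order written, apply $E$
to each bracket and the form to each~$\delta$, and multiply. The order of the
indices of $\delta$ is immaterial, since the form is supersymmetric. By the
definition of~$E$,
$$
(ab)(cd)=\delta_{bc}(ad),
$$
and the same holds after any permutation of the four names. Therefore
\eqref{eq:gl} holds for these maps, and so does its
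consequence~\eqref{eq:anti}, in which square brackets now stand for~$X$.

The left side of~\eqref{eq:anti} is the supercommutator of two values of~$X$.
Hence \eqref{eq:anti} remains true when the products are taken in~$U\fg$. Apply
it to the four factors of $T_G$ at two neighbouring vertices, apply $X$ at all
other vertices, and multiply. The result is~\eqref{eq:R} for~$W$.

So $W$ is a homomorphism from $\cA$ to the center of $U\fg$ with
$C_0\mapsto N-2M$. By~\eqref{eq:poly}, it is the specialization of $w_\fso$ at
$C_0=N-2M$ and $C_m=W(\gamma_m)$.

\subsection{Return to coordinates}
For a permutation $s$, we can obtain $T_s$ by rearranging each summand
$e_{i_1}\otimes e^{i_1}\otimes\dots\otimes e_{i_m}\otimes e^{i_m}$ of
$\omega^{\otimes m}$ into
$$
e_{i_1}\otimes e^{i_{s(1)}}\otimes\dots\otimes e_{i_m}\otimes e^{i_{s(m)}}.
$$
The factors $e_{i_k}$ and $e^{i_k}$ change their relative order exactly when
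$s^{-1}(k)<k$. The number of inversions between the $k$th and the $l$th pair of
factors is odd exactly when $k$ and $l$ are crossing. So the Koszul sign is
$(-1)^{f_s}$, and $W(s)=w_\fg(s)$. This proves Theorem~\ref{th:osp}.\qed

\begin{remark}
For $M=0$ there are no signs. For $N=0$ all vectors are odd, so the Koszul sign
is the sign of $s$, that is, $(-1)^{m+r}$ if $s$ has $r$ cycles; also
$X_{ij}=E_{ij}-\epsilon_i\epsilon_jE_{\bar j\bar i}$. These are the
normalizations of $w_{\fso(N)}$ and $w_{\fsp(2M)}$ in~\cite{KY}.

On a chord diagram, $W$ places the tensor
$\sum(-1)^{\eta_j}X_{ij}\otimes X_{ji}$ on every chord. Now
$\sum(-1)^{\eta_j}E_{ij}\otimes E_{ji}$ is dual to the form $\str(xy)$, and
$X_{ij}$ is twice the orthogonal projection of $E_{ij}$ to~$\fg$. So we recover
the usual weight system of $\fg$ with the metric $\frac14\str(xy)$.
\end{remark}

\section{Computations}

The proof gives a way to find $w_\fso$ without the recursion. There is a unique
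expansion $\Phi(G)=\sum c_\lambda\Phi(\gamma_\lambda)$ with $\lambda$ even and
$c_\lambda\in K$, and then $w_\fso(G)=\sum c_\lambda\prod_iC_{\lambda_i}$.

For example, merging $[ab]$ with $[bc]$ gives $(C_0-2)(ac)+\delta_{ac}(bb)$.
Taking $c=a$, we find
$$
\Phi(\gamma_2)=2p_2+2(C_0-1)p_1.
$$
For $\gamma_3$, the partition into singletons contributes $p_3-p_3=0$. The
partitions $12|3$ and $1|23$ contribute $(C_0-2)p_2$ each, the partition $13|2$
contributes $-(C_0-2)p_2$, and the single block contributes
$(C_0-2)(C_0-1)p_1$. Thus
$$
\Phi(\gamma_3)=\frac{C_0-2}{2}\,\Phi(\gamma_2),\qquad
w_\fso(\gamma_3)=\frac{C_0-2}{2}\,C_2.
$$
For two crossing chords, relation~\eqref{eq:R} at the middle pair of vertices
gives $(ab)(cd)(ba)(dc)=\gamma_2^2-4\gamma_3$, so the value is
$C_2^2-2C_0C_2+4C_2$. Both values agree with those listed in~\cite{KY}.

\section*{Concluding remarks}
\begin{itemize}
\item The only division in Sec.~2 is the division by $2$ in
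Lemma~\ref{lem:span}. Therefore Theorem~\ref{th:so} holds over $\Z[\frac12]$.
\item Relation~\eqref{eq:gl} on permutations is the recursion for the universal
$\fgl$ weight system of~\cite{Y1}. The sum $\Sigma$ solves it, and
$\Sigma(\gamma_\lambda)=p_\lambda+\text{lower terms}$ for every
partition~$\lambda$. With the flips omitted, the arguments of Sec.~2 construct
$w_\fgl$ as well, over~$\Z$.
\end{itemize}

\end{document}
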